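# Compactly supported orthonormal wavelet bases of arbitrary smoothness for non-integer dilations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Daubechies' theorem on compactly supported orthonormal wavelets to all dilation factors $a>1$. For every non-integer $a=p/q$ and every $K$, we construct a critically sampled, orthonormal FIR filter bank with sampling factors $q/p$ and $(p-q)/p$. Its iteration converges to an orthonormal basis of $L^2(\mathbb R)$ consisting of $C^{K-1}$ functions with $K$ vanishing moments. The filters have length $O(K)$, which is the optimal order, and the shift error of the limit functions can be made arbitrarily small. For irrational $a$, the same properties are obtained with time-varying filters. The rational case relies on a quantitative approximation theorem for paraunitary matrices, and the irrational case on a local orthonormalization procedure.

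## 1. Introduction

This paper is concerned with orthonormal bases that resolve the frequency axis in fractions of an octave and are computed with finite filters. For the dilation factor $2$, Daubechies [9] constructed compactly supported orthonormal wavelets whose smoothness grows linearly with their support. For $a=p/q$, the corresponding algorithm is the iterated two-channel filter bank with rational sampling factors of Kovačević and Vetterli [11] and Blu [4]. Blu showed that its limit functions, when they exist, are compactly supported. They are no longer translates of one another, and the deviation is called the *shift error*.

The analogue of Daubechies' theorem would state that orthonormal rational FIR filter banks can have arbitrarily smooth limit functions. Her proof does not carry over. For $q\ge2$, orthonormality is not a condition on the modulus of the frequency response, so the filter cannot be found by spectral factorization of that modulus. To our knowledge, the problem has remained open for every non-integer dilation, including $3/2$.

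**Contribution.** Our main result is Theorem 3.2. We show the following:

- (i) For every non-integer rational $a>1$, there are orthonormal FIR rational filter banks of length $O(K)$ with $K$ regularity factors and limit functions of class $C^{K-1}$.
- (ii) For every real $a>1$, there are orthonormal bases $(a^{j/2}\psi_k(a^j\cdot))_{j,k\in\mathbb Z}$ with $\psi_k\in C^{K-1}$, $K$ vanishing moments and supports of length $O(K)$.
- (iii) In both cases, the shift error and the out-of-band energy can be made arbitrarily small.

**Wavelets with non-integer dilation.** If the functions at one scale are required to be lattice translates of fixed generators, the situation is well understood. Bandlimited wavelets of Meyer type exist for rational $a$ [1], but a multiresolution analysis of this kind cannot have finite filters [8]. For irrational $a$, all such orthonormal wavelets are poorly localized [7]. Hence the dependence of $\psi_k$ on $k$ is essential in (i) and (ii).

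**Design of rational filter banks.** Blu and Rioul [6] estimate the regularity of a given rational filter bank and relate it to the shift error. Design algorithms for orthonormal filter banks are proposed by Blu [5] and by Bayram and Selesnick [3], who allow several regularity factors. Nguyen and Ng [13] treat the non-orthogonal case by numerical optimization. These methods produce individual filters and do not establish arbitrary smoothness. A Daubechies-type algorithm is available if critical sampling is given up [2], and the absence of a non-redundant counterpart is pointed out there.

**Polynomial loops.** It is classical that polynomial loops are dense in the loops of $SU(p)$ [14]. Lawton [12] combined this with Hermite interpolation and applied it to conjugate quadrature filters. Theorem 4.1 is a quantitative statement of this type, with degree proportional to the order of interpolation. It is in the spirit of the scalar results of Saff and Totik [17] on piecewise analytic functions. Block decompositions related to that of Section 5 are used for strictly local approximation of quantum dynamics [15].

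## 2. Preliminaries

We write $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$ for functions and $\hat c(\omega)=\sum_k c(k)e^{-ik\omega}$ for $c\in\ell^2=\ell^2(\mathbb Z)$. The torus $\mathbb T$ is identified with $[-\pi,\pi]$, and $e_k$ denotes a standard basis vector. For a weight $u\geq 0$ on $\mathbb T$, let
$$\|c\|_u^2=\frac1{2\pi}\int_{-\pi}^{\pi}u(\omega)^2|\hat c(\omega)|^2d\omega,\qquad |c|_s=\|c\|_{|\omega|^s}.$$
Hölder's inequality gives $|c|_1\le|c|_K^{1/K}\|c\|^{1-1/K}$. The space of polynomial sequences of degree less than $K$ is $\Pi_K$.

Throughout, $a>1$ is fixed, $Df=\sqrt a\,f(a\,\cdot)$, and $C_a$ denotes constants depending only on $a$. We also fix $\varepsilon$ with
$$0<\varepsilon\le\pi/3,\qquad (\pi+\varepsilon)/a<\pi-\varepsilon,\qquad \varepsilon/\pi\notin\mathbb Q. \tag{1}$$

A *reference function* is a real $\varphi\in L^2(\mathbb R)$ with orthonormal integer translates, such that $\hat\varphi$ is $C^2$ near $0$ and $\hat\varphi(0)=1$. Thus $\sum_l|\hat\varphi(\cdot+2\pi l)|^2=1$, and $T_\varphi c=\sum_kc(k)\varphi(\cdot-k)$ is an isometry. For $\varphi(x)=\sin(\pi x)/(\pi x)$, we write $T_{\rm sinc}$. Since $\operatorname{Re}\hat\varphi$ is even,
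$$\|T_\varphi c-T_{\rm sinc}c\|^2=\frac1{\pi}\int_{-\pi}^\pi(1-\operatorname{Re}\hat\varphi)|\hat c|^2\le C_\varphi|c|_1^2. \tag{2}$$

We use the two-constants theorem and the following classical results, see [10, 16].

- *Fejér–Riesz lemma.* An even, non-negative trigonometric polynomial equals $|\alpha|^2$, where $\alpha$ is a trigonometric polynomial with real coefficients and no larger degree.
- *Bernstein–Walsh theorem and inequality.* Let $E$ be a finite union of closed arcs, properly contained in the unit circle. A function holomorphic near $E$ is approximated uniformly on $E$ by polynomials of degree $n$ with error $O(\varrho^n)$, for some $\varrho<1$. Every polynomial $P$ of degree $n$ satisfies $\max_{|z|=1}|P|\le C_E^n\max_E|P|$.

## 3. Iterated filter banks with arbitrary dilation

**Definition 3.1.** A *subdivision of width* $L\ge1$ is an isometry $S$ of $\ell^2$ with real matrix entries, such that $S(n,k)=0$ for $|n-ak|>L$. If $a=p/q$ in lowest terms and $S(n+p,k+q)=S(n,k)$, we call $S$ *periodic*.

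A subdivision is periodic if and only if $S(n,k)=h(qn-pk)$ for a finitely supported $h$. In that case, $S$ consists of upsampling by $p$, filtering with $h$ and downsampling by $q$. This is the low-pass synthesis branch of a rational filter bank.

**Theorem 3.2.** *Let $a>1$ and $\delta>0$. There is a constant $C=C(a,\delta)$ such that, for every integer $K\ge1$, there are real functions $\varphi_k,\psi_k$, $k\in\mathbb Z$, with the following properties.*

*(i) The system $(D^j\psi_k)_{j,k\in\mathbb Z}$ is an orthonormal basis of $L^2(\mathbb R)$. The $\varphi_k$ are orthonormal, and*
$$\varphi_k=\sum_nS(n,k)D\varphi_n,\qquad\psi_k=\sum_nG(n,k)D\varphi_n.$$
*The columns of $S$ and $G$ together form an orthonormal basis of $\ell^2$, and each is supported in an interval of length $CK$.*

*(ii) $\operatorname{supp}\varphi_k\subset k+[-CK,CK]$ and $\operatorname{supp}\psi_k\subset\frac{k}{a-1}+[-CK,CK]$.*

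*(iii) The $\varphi_k$ and $\psi_k$ are bounded in $C^{K-1}(\mathbb R)$ uniformly in $k$, and $\int x^l\psi_k(x)\,dx=0$ for $0\le l<K$.*

*(iv) There is a reference function $\varphi$ with $\|\sum_kc(k)(\varphi_k-\varphi(\cdot-k))\|\le\delta\|c\|$ for all $c\in\ell^2$.*

*(v) If $a=p/q$ in lowest terms and $q\ge2$, then $S(n,k)=h(qn-pk)$ and $G(n,k)=g((p-q)n-pk)$, with real filters $h,g$ of length at most $CK$. Moreover, $\sum_mh(m)z^m$ is divisible by the regularity factor*
$$\Big(\frac{1-z^p}{1-z}\cdot\frac{1-z^q}{1-z}\Big)^K.$$

Any non-zero filter containing this factor has length greater than $(p+q-2)K$. The order of growth in (v) is therefore optimal.

The proof is given in Section 4 for non-integer rational $a$, and in Section 5 for all other $a$. The rest of this section reduces it to two inequalities for $S$. We begin with the high-pass branch.

**Lemma 3.3.** *Let $S$ be a subdivision of width $L$. There is a real matrix $G$ whose columns form an orthonormal basis of $(\operatorname{ran}S)^\perp$, with $G(n,k)=0$ for $|n-\frac{ak}{a-1}|>C_aL$. If $S$ is periodic, then $G(n+p,k+p-q)=G(n,k)$.*

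*Proof.* The projection $Q=I-SS^*$ satisfies $Q(m,n)=0$ for $|m-n|>2L$. Let $X_n$ consist of the vectors in $\operatorname{ran}Q$ supported in $(-\infty,n]$. Then $X_n\ominus X_{n-1}$ has dimension at most one. Let $J$ be the set of $n$ for which it is non-trivial, and let $g_n$ be its real unit vector with $g_n(n)>0$.

The $X_n$ have trivial intersection, and their union contains every $Qe_m$. Hence $(g_n)_{n\in J}$ is an orthonormal basis of $\operatorname{ran}Q$. If $m+2L<n$, then $Qe_m\in X_{n-1}$, so $g_n(m)=\langle g_n,Qe_m\rangle=0$. Thus $\operatorname{supp}g_n\subset[n-2L,n]$.

For an interval $A\subset\mathbb Z$, compute $\sum_{m\in A}Q(m,m)$ once from the $g_n$ and once from the columns of $S$. This gives
$$\#(J\cap A)=(1-1/a)\#A+O(L).$$
Enumerate $J=(n_k)$ increasingly, with $n_0$ its least non-negative element. Then $|n_k-ak/(a-1)|\le C_aL$, and we set $Ge_k=g_{n_k}$. In the periodic case, the construction commutes with the shift by $p$, and $J$ has $p-q$ elements per period. ∎

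**Proposition 3.4.** *Let $S$ be a subdivision of width $L$, $\varphi$ a reference function and $w$ a weight with $|\omega|\le w(\omega)\le2\Lambda|\omega|$. Set $\gamma=a^{1/(8K)}$, and assume that, for all $c\in\ell^2$,*
$$\|DT_\varphi Sc-T_\varphi c\|\le\delta_0|c|_1, \tag{H1}$$
$$\|Sc\|_{w^K}\le\gamma a^{-K}\|c\|_{w^K}. \tag{H2}$$
*Then Theorem 3.2(i)–(iv) hold with $C_aL$ in place of $CK$ and $C_a\Lambda\delta_0$ in place of $\delta$. If $S$ is periodic, so does (v).*

*Proof.* Constants $C'$ below are independent of $j$ and $k$.

*Convergence.* Let $\rho=\gamma^{1/K}/a\le a^{-7/8}$. By (H2) and Hölder's inequality,
$$|S^jc|_K\le(2\Lambda)^K(\gamma a^{-K})^j|c|_K,\qquad|S^jc|_1\le2\Lambda\rho^j|c|_K^{1/K}\|c\|^{1-1/K}. \tag{3}$$
By (H1), the isometries $\Phi_j=D^jT_\varphi S^j$ satisfy $\|\Phi_{j+1}c-\Phi_jc\|\le\delta_0|S^jc|_1$. They therefore converge to an isometry $\Phi$ with $\Phi=D\Phi S$ and
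$$\|\Phi c-T_\varphi c\|\le\frac{2\Lambda\delta_0}{1-\rho}|c|_K^{1/K}\|c\|^{1-1/K}\le C_a\Lambda\delta_0\|c\|. \tag{4}$$
With $G$ from Lemma 3.3, put $\varphi_k=\Phi e_k$ and $\psi_k=D\Phi Ge_k$. This yields (iv) and the two-scale relations.

*Smoothness.* Let $f_j=D^jT_{\rm sinc}S^je_k$. By (2) and (3), $\|f_j-\varphi_k\|\le C'\rho^j$ and $\||\xi|^K\hat f_j\|\le C'\gamma^j$. Hölder's inequality gives
$$\big\||\xi|^{K-1/4}(\hat f_{j+1}-\hat f_j)\big\|\le C'\big(\rho^{1/(4K)}\gamma^{1-1/(4K)}\big)^j\le C'a^{-j/(8K)}.$$
Hence the $\varphi_k$ are bounded in the Sobolev space $H^{K-1/4}$, and thus in $C^{K-1}$. The same follows for the $\psi_k$.

*Support.* For real $u\in C_c^\infty$, the sinc interpolant of $u$ on $a^{-j}\mathbb Z$ tends to $u$ in $L^2$, by Poisson summation. Pairing it with $f_j$, we obtain
$$\int\varphi_ku=\lim_{j\to\infty}a^{-j/2}\sum_n(S^je_k)(n)\,u(a^{-j}n). \tag{5}$$
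On the support of $S^je_k$ we have $|a^{-j}n-k|\le L/(a-1)$. This proves (ii) for $\varphi_k$, and Lemma 3.3 then gives (ii) for $\psi_k$.

*Completeness.* Let $V_j=D^j\operatorname{ran}\Phi$. Then $(D^j\psi_k)_k$ is an orthonormal basis of $V_{j+1}\ominus V_j$.

If $\operatorname{supp}\hat f\subset[-\Omega,\Omega]$ and $j$ is large, then $f=D^jT_{\rm sinc}c$ with $|c|_s\le(\Omega a^{-j})^s\|f\|$. By (2) and (4), $\operatorname{dist}(f,V_j)\to0$ as $j\to\infty$.

If $f$ is bounded with compact support and $j\to-\infty$, only boundedly many $\langle f,D^j\varphi_k\rangle$ are non-zero, and each is $O(a^{j/2})$. So the projections onto $V_j$ tend strongly to $0$, and (i) follows.

*Moments.* Let $\Delta$ be the forward difference. Since $|e^{i\omega}-1|$ is comparable to $w$, (H2) implies $\|\Delta^KSc\|\le C'\|\Delta^Kc\|$. Apply this to $c=P\chi(\cdot/R)$, where $P\in\Pi_K$ and $\chi\in C_c^\infty$ equals $1$ near $0$. The right-hand side is $O(R^{-1/2})$, so $\Delta^KSP=0$.

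The identities $S^*S=I$ and $G^*S=0$ hold on all sequences, because all rows and columns have finite support. Hence
$$S\Pi_K=\Pi_K,\qquad S^*\Pi_K=\Pi_K,\qquad G^*\Pi_K=\{0\}. \tag{6}$$
For $l<K$, apply (5) with $u(x)=x^l$ for $|x-k|\le L/(a-1)$. By (6), the sequence $(\int x^l\varphi_k)_k$ is a pointwise limit of elements of $\Pi_K$. It thus lies in $\Pi_K$ and is annihilated by $G^*$, which completes (iii).

*The periodic case.* The form of $G$ follows from Lemma 3.3 and $\gcd(p,p-q)=1$. Furthermore,
$$\sum_kh(qn-pk)e^{i\omega k}=\frac1p\sum_{l=0}^{p-1}\hat h\Big(\frac{\omega+2\pi l}p\Big)e^{iqn(\omega+2\pi l)/p}.$$
Differentiate $j<K$ times at $\omega=0$. By (6), the left-hand side becomes a polynomial in $n$. The right-hand side becomes $\sum_le^{2\pi iqnl/p}P_{l}(n)$, with polynomials $P_l$ satisfying $P_l(0)=p^{-j-1}\hat h^{(j)}(2\pi l/p)$. These characters are distinct, so $P_l=0$ for $l\ne0$.

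Thus $\hat h$ has $K$-fold zeros at the non-trivial $p$-th roots of unity. The same argument for $S^*$ gives $K$-fold zeros at the non-trivial $q$-th roots of unity. ∎

In both constructions, $S$ is a perturbation of an operator that contracts frequencies exactly by $1/a$. The following weights are adapted to this situation.

Call a measurable set $Z\subset\mathbb T$ *invariant* if $\nu\in Z$ and $|a\nu|\le\pi+\varepsilon$ imply $a\nu\in Z$ modulo $2\pi$. For such $Z$ and $\Lambda\ge1$, define the $2\pi$-periodic weight
$$w(\omega)=|\omega|\cdot\big(1+\mathbb 1_{|\omega|\ge\pi-\varepsilon}\big)\cdot\Lambda^{\mathbb 1_Z(\omega)},\qquad|\omega|\le\pi. \tag{7}$$

**Lemma 3.5.** *Let $\varphi$ be a reference function, and let $c,d\in\ell^2$ satisfy*
$$|\hat d(\nu)|\le\sqrt a\,|\hat c(a\nu)\hat\varphi(a\nu)|\,\mathbb 1_{|a\nu|\le\pi+\varepsilon},\qquad|\nu|\le\pi.$$
*Then $\|d\|_{w^K}\le a^{-K}\|c\|_{w^K}$.*

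*Proof.* Let $|\xi|\le\pi+\varepsilon$, so that $|\xi/a|<\pi-\varepsilon$. If $|\xi|>\pi$, its representative in $\mathbb T$ has modulus at least $\pi-\varepsilon\ge|\xi|/2$. Together with the invariance of $Z$, this gives $w(\xi/a)\le w(\xi)/a$ in all cases. Now substitute $\xi=a\nu$ and use $\sum_l|\hat\varphi(\cdot+2\pi l)|^2=1$. ∎

Finally, set $\kappa=\min\{1/2,(\log a)/16\}$. Since $\kappa^K\le\kappa/K$, we have
$$1+2\kappa^K\le\gamma\quad\text{for all }K\ge1. \tag{8}$$

## 4. Rational filter banks

In this section, $a=p/q$ with coprime integers $p>q\ge2$. In particular, $p\ge3$.

### 4.1. Approximation by paraunitary polynomials

Let $E\subsetneq\mathbb T$ be a finite union of closed arcs with $E=-E$, containing $0$ in its interior. We use the following terms for a matrix-valued function $F$ on $\mathbb T$.

- $F$ is *symmetric* if $F(-\theta)=\overline{F(\theta)}$, i.e., if its Fourier coefficients are real.
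- $F$ is *isometric* if $F^*F=I$ on $\mathbb T$.
- $F$ is *admissible* if it is symmetric, isometric, continuous, and real-analytic in a neighborhood of $E$.
- $F$ is *approximable* if, for all $\delta,\eta\in(0,1)$, there is a constant $C$ with the following property. For every $K\ge1$, some symmetric, isometric trigonometric polynomial $F_K$ of degree at most $CK$ satisfies
$$\|F_K-F\|\le\delta\ \text{ on }\mathbb T,\qquad\|F_K(\theta)-F(\theta)\|\le\delta(\eta|\theta|)^K\ \text{ on }E. \tag{9}$$

By telescoping, finite products of approximable functions are approximable.

**Theorem 4.1.** *Every admissible $F:\mathbb T\to\mathbb C^{p\times q}$ is approximable.*

The difficulty is that spectral factorization gives no control over the phase of the factor. We therefore factorize only in a coordinate where the target vanishes, so that the phase is irrelevant. The proof of the theorem requires one auxiliary result.

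**Lemma 4.2.** *Let $v:\mathbb T\to\mathbb C^p$ be continuous and symmetric, with $|v|=1$ and $v_m\equiv0$ for some $m$. Then $v$ is a uniform limit of symmetric trigonometric polynomials of pointwise norm one. If $v$ is admissible, it is approximable.*

*Proof.* Let $b$ be a symmetric trigonometric polynomial with $b_m=0$ and $|b|\le1$. Write $1-|b|^2=|\alpha|^2$ by the Fejér–Riesz lemma. Then $\tilde v=b+\alpha e_m$ is symmetric, $|\tilde v|=1$, and
$$|\tilde v-v|^2=2\operatorname{Re}\langle v-b,v\rangle\le2|b-v|. \tag{10}$$
Taking Fejér means of $v$ for $b$ proves the first claim.

Now let $v$ be admissible and put $t=\delta^2/8$. All vectors below have vanishing $m$-th coordinate. The constants $C_i$ are independent of $K$ and of an integer parameter $N\ge1$.

*Step 1: exponential accuracy on $E$.* Choose a finite union of closed arcs $E'=-E'\ne\mathbb T$ that contains $E$ in its interior and near which $v$ is analytic. By Bernstein–Walsh, there is a polynomial $P$ in $z=e^{i\theta}$, of degree at most $C_1N$, with $|P-v|\le e^{-N}$ on $E'$ and $|P|\le e^{C_2N}$ on $\mathbb T$. Taking real parts of its coefficients preserves these bounds.

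Let $\chi$ be the convolution of the indicator of a small symmetric neighborhood of $E$ with the normalized kernel $\cos^{2M}(\theta/2)$, where $M=C_3N$. Then $\chi$ is even and $0\le\chi\le1$. For large $C_3$, we have $1-\chi\le e^{-N}$ on $E$ and $\chi\le e^{-(C_2+1)N}$ outside $E'$.

Let $P_0$ be a fixed Fejér mean of $v$ with $|P_0-v|\le t$. Then $b_1=\chi P+(1-\chi)P_0$ has degree at most $C_4N$, and
$$|b_1|\le1+e^{-N}\ \text{ and }\ |b_1-v|\le t+2e^{-N}\ \text{ on }\mathbb T,\qquad|b_1-v|\le2e^{-N}\ \text{ on }E.$$

*Step 2: interpolation at $z=1$.* The function $f=b_1-v$ is holomorphic in a fixed small disc around $z=1$, whose intersection with the unit circle lies in $E$. The bounds on the degree and size of $b_1$ give $|f|\le e^{C_5N}$ on this disc. By the two-constants theorem, there is $r\in(0,1)$, independent of $N$, with $|f|\le2e^{-N/2}$ for $|z-1|\le r$.

Let $Q$ be the Taylor polynomial of $f$ at $z=1$ of degree $2K-1$. Its coefficients are real, by symmetry. Put $s=|z-1|/2=|\sin(\theta/2)|$. Cauchy's estimates give
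$$|Q|\le2e^{-N/2}(2/r)^{2K}\ \text{ on }\mathbb T,\qquad|f-Q|\le4e^{-N/2}(2s/r)^{2K}\ \text{ if }s\le r/4.$$
Set $b_2=b_1-Q$ and $\sigma=4e^{-N/2}(8/r^2)^{2K}$. Treating $s\le r/4$ and $s>r/4$ separately, we find
$$|b_2|\le1+\sigma s^{2K}\ \text{ and }\ |b_2-v|\le t+\sigma\ \text{ on }\mathbb T,\qquad|b_2-v|\le\sigma s^{2K}\ \text{ on }E.$$

*Step 3: normalization.* Choose $N=C_6K$ such that $\sigma\le t\eta^{2K}$. The symmetric trigonometric polynomial $b=(1-\sigma s^{2K})b_2$ has degree $O(K)$ and satisfies $|b|\le1$. Moreover, $|b-v|\le4t$ on $\mathbb T$ and $|b-v|\le3t(\eta|\theta|)^{2K}$ on $E$. Now (10) yields (9). ∎

*Proof of Theorem 4.1.* We first consider loops near the identity. Let $X_1,\dots,X_{p^2-1}$ be the basis of $\mathfrak{su}(p)$ consisting of
$$e_ke_j^*-e_je_k^*,\qquad i(e_ke_j^*+e_je_k^*)\quad(j<k),\qquad i(e_je_j^*-e_{j+1}e_{j+1}^*).$$
Every $U\in SU(p)$ near $I$ has a unique representation $U=\prod_l\exp(t_lX_l)$ with small real $t_l$, which depend real-analytically on $U$. Each $X_l$ is real or purely imaginary. By uniqueness, if $U(\theta)$ is continuous, symmetric and uniformly near $I$, then every $t_l(\theta)X_l$ is continuous and symmetric.

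For a unit vector $v$, let $H_v=I-2vv^*$. For $X=X_l$, take $u=e_j$ in the first two cases and $u=(e_j+e_{j+1})/\sqrt2$ in the third. Then $H_uXH_u=-X$, and therefore
$$\exp(tX)=H_vH_u,\qquad v=\exp(tX/2)u.$$
The vector $v$ has at most two non-zero coordinates, in fixed positions. As $p\ge3$, Lemma 4.2 applies to it. Since $\|H_v-H_{\tilde v}\|\le4|v-\tilde v|$, we obtain the following.

(∗) *A continuous, symmetric loop in $SU(p)$ that is uniformly near $I$ is a uniform limit of symmetric, unitary trigonometric polynomials. If it is admissible, it is approximable.*

Now let $F$ be admissible, and let $\iota=(e_1,\dots,e_q)\in\mathbb C^{p\times q}$. The map $U\mapsto U\iota$ is a fiber bundle from $SU(p)$ onto the $p\times q$ isometries, with connected fiber $SU(p-q)$. The matrices $F(0)$ and $F(\pi)$ are real and can be completed to elements of $SO(p)$. Hence $F=U\iota$ on $[0,\pi]$, for a continuous path $U$ in $SU(p)$ with endpoints in $SO(p)$.

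Since $SO(p)$ is connected and $SU(p)$ is simply connected, $U$ can be deformed to the constant $I$ through paths with endpoints in $SO(p)$. Extend these paths to symmetric loops, and subdivide the homotopy. This writes $U$ as a finite product of loops as in (∗). Consequently, there is a fixed symmetric, unitary trigonometric polynomial $W$ such that $W^*F$ is uniformly as close to $\iota$ as we wish.

Apply the Gram–Schmidt process to the columns of $(W^*F,e_{q+1},\dots,e_p)$, and divide the last column by the determinant. These operations are real-analytic and commute with complex conjugation. The result is an admissible loop $U_1$ in $SU(p)$ near $I$, with $F=WU_1\iota$. By (∗), $U_1$ is approximable, and hence so is $F$. ∎

### 4.2. Construction of the filters

*Proof of Theorem 3.2 for $a=p/q$, $q\ge2$.*

*Step 1: the ideal filter bank.* Following [1], we start from a bandlimited multiresolution. Let $\hat\varphi$ be even, equal to $1$ on $[0,\pi-\varepsilon]$, equal to $\cos\frac{\pi(\xi-\pi+\varepsilon)}{4\varepsilon}$ on $[\pi-\varepsilon,\pi+\varepsilon]$, and zero beyond. Then $\varphi$ is a reference function. Define
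$$\widehat{S_0c}(\nu)=\sqrt a\,\hat\varphi(a\nu)\hat c(a\nu),\qquad|\nu|\le\pi.$$
By (1), $DT_\varphi S_0=T_\varphi$. Thus $S_0$ is an isometry, with entries $S_0(n,k)=a^{-1/2}\varphi(n/a-k)$.

Represent input sequences by their polyphase vectors $(\sum_mc(k+qm)e^{-im\theta})_{0\le k<q}$, and output sequences likewise with period $p$. These representations are unitary. Multiplication by a scalar $\mu(\theta)$ corresponds to the Fourier multiplier $\mu(q\omega)$ on the input and $\mu(p\nu)$ on the output. By Poisson summation, $S_0$ becomes multiplication by the matrix
$$F(\theta)_{n,k}=\frac1{\sqrt{pq}}\sum_{l\in\mathbb Z}\hat\varphi(\xi_l)e^{i(n/a-k)\xi_l},\qquad\xi_l=\frac{\theta+2\pi l}q.$$
The function $F$ is continuous, symmetric and isometric. It is real-analytic except at $\pm\theta_0$, where $\theta_0=q(\pi+\varepsilon)$ modulo $2\pi$.

*Step 2: the exceptional frequencies.* Near $\pm\theta_0$, Theorem 4.1 provides no exponential accuracy. We compensate for this through the weight. Let $B\subset\mathbb T$ be the open $\beta$-neighborhood of $\{\pm\theta_0\}$, and set
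$$B_q=\{\omega\in[-\pi,\pi]:q\omega\in B\},\qquad B_p=\{\nu\in[-\pi,\pi]:p\nu\in B\},$$
with membership in $B$ understood modulo $2\pi$. Let $Z$ be the image in $\mathbb T$ of
$$[-\pi-\varepsilon,\pi+\varepsilon]\cap\bigcup_{m\ge0}a^mB_q.$$
Then $B_q\subset Z$. A point $\nu$ with $|\nu|<\pi-\varepsilon$ is its own only representative in $[-\pi-\varepsilon,\pi+\varepsilon]$, so $Z$ is invariant.

As $\beta\to0$, the set $B_q$ shrinks to a finite subset of $\pi\mathbb Q\pm\varepsilon$. In particular, it stays away from $0$, and only boundedly many $m$ contribute to $Z$. Hence $Z$ shrinks to a finite subset of $\bigcup_{m\ge0}(\pi\mathbb Q\pm a^m\varepsilon)$, while $B_p$ shrinks to a finite subset of $\pi\mathbb Q\pm\varepsilon/a$. These two sets are disjoint, because $\varepsilon/\pi$ is irrational. We may therefore fix $\beta>0$ and $d_0\in(0,1)$ such that
$$Z\cap B_p=\emptyset,\qquad (B\cup B_q)\cap(-d_0,d_0)=\emptyset.$$

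Choose first $\Lambda\ge1$ and then $\eta\le1/\pi$ such that $2\pi/(\Lambda d_0)\le\kappa/a$ and $2\pi\Lambda q\eta\le\kappa/a$. The weight (7) satisfies
$$w\le2\pi\Lambda\ \text{ on }\mathbb T,\qquad w\le2\pi\ \text{ on }B_p,\qquad w\ge\Lambda d_0\ \text{ on }B_q.$$
None of these choices depends on $K$.

*Step 3: verification of (H1) and (H2).* Apply Theorem 4.1 to $F$, with $E=\mathbb T\setminus B$, this $\eta$ and a tolerance $\delta_1\in(0,1)$. The polynomial $F_K$ is the polyphase matrix of a periodic subdivision $S$ of width $O(K)$.

Split $c=c'+c''$, where $\widehat{c''}=\mathbb 1_{B_q}\hat c$. By (9), $\|(S-S_0)c'\|\le(q\eta)^K|c|_K$, so
$$\|(S-S_0)c'\|_{w^K}\le(2\pi\Lambda q\eta)^K\|c\|_{w^K}.$$
The spectrum of $(S-S_0)c''$ lies in $B_p$. Therefore
$$\|(S-S_0)c''\|_{w^K}\le(2\pi)^K\|c''\|\le\Big(\frac{2\pi}{\Lambda d_0}\Big)^K\|c\|_{w^K}.$$
Applying Lemma 3.5 to $S_0c$ and adding the three terms gives $\|Sc\|_{w^K}\le(1+2\kappa^K)a^{-K}\|c\|_{w^K}$. By (8), this implies (H2).

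Furthermore, (9) gives $\|F_K(\theta)-F(\theta)\|\le\delta_1|\theta|/d_0$ on all of $\mathbb T$. Hence
$$\|DT_\varphi Sc-T_\varphi c\|=\|(S-S_0)c\|\le\frac{q\delta_1}{d_0}|c|_1,$$
which is (H1). Choosing $\delta_1$ small in terms of $a$ and $\delta$, Proposition 3.4 finishes the proof. ∎

## 5. Filter banks for real dilations

For irrational $a$, there is no polyphase representation. We instead project Daubechies' scaling functions onto a finer grid and correct the resulting near-isometry. The correction uses that $S$ has fewer columns than rows per unit length, so every long interval supports many vectors orthogonal to its range.

**Lemma 5.1.** *Let $S_0:\ell^2\to\ell^2$ and $R:\ell^2\to L^2(\mathbb R)$ be real operators with $S_0^*S_0+R^*R=I$ and $\|R\|\le1/2$. Assume that $S_0e_k$ and $Re_k$ are supported in $ak+[-L,L]$, for an integer $L\ge1$. Then there is a subdivision $S$ of width $C_aL$ such that*
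$$\|Sc-S_0c\|\le2\|Rc\|\quad\text{for all }c\in\ell^2.$$

*Proof.* Let $\ell=\lceil10La/(a-1)\rceil$. For $b\in\mathbb Z$, set
$$R_b=\mathbb 1_{[b\ell+2L,\,(b+1)\ell-2L)}R,\qquad R_b'=\mathbb 1_{[b\ell-2L,\,b\ell+2L)}R,\qquad J_b=\{k:b\ell\le ak<(b+1)\ell\}.$$
We have $R_be_k=0$ unless $k\in J_b$. Hence $A=\sum_bR_b^*R_b$ is block diagonal with respect to the $J_b$, and $0\le A\le R^*R\le1/4$. The operator $M=(I-A)^{-1/2}$ is block diagonal as well.

The operator $R_b'$ involves only indices with $|ak-b\ell|\le3L$, so its rank is at most $6L+1$. Let $Y_b$ be the space of sequences that are supported in $[b\ell,(b+1)\ell)$ and orthogonal to $\operatorname{ran}S_0$. At most $(\ell+2L)/a+1$ columns of $S_0$ meet this interval. Thus
$$\dim Y_b\ge\ell(1-1/a)-2L-1\ge6L+1.$$
Choose real isometries $U_b:\operatorname{ran}R_b'\to Y_b$, and define
$$S_1=S_0+\sum_bU_bR_b',\qquad S=S_1M.$$
The summands of $S_1$ have mutually orthogonal ranges. Hence $S_1^*S_1=S_0^*S_0+\sum_bR_b'^*R_b'=I-A$, and $S$ is an isometry. For $k\in J_b$, the column $Se_k$ is supported in $[b\ell-L,(b+2)\ell)$, so $S$ has width at most $2\ell$.

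Finally, $(1-x)^{-1/2}-1\le\sqrt x$ on $[0,1/4]$, so $\|(M-I)c\|\le\|A^{1/2}c\|\le\|Rc\|$. The estimate now follows from $S-S_0=S_1(M-I)+\sum_bU_bR_b'$ and $\|S_1\|\le1$. ∎

*Proof of Theorem 3.2(i)–(iv) for arbitrary $a>1$.*

*Step 1: the reference function.* Let $\varphi$ be Daubechies' scaling function of order $N\ge K$, see [9, 10]. It is a reference function supported in $[0,2N-1]$, and $\hat\varphi(\xi)=\prod_{j\ge1}m(2^{-j}\xi)$. Here $|m|^2+|m(\cdot+\pi)|^2=1$, and
$$1-|m(\omega)|^2=\sum_{l=N}^{2N-1}\binom{2N-1}{l}y^l(1-y)^{2N-1-l},\qquad y=\sin^2(\omega/2).$$
For $|\omega|\le\pi/2$, this sum is at most $4^{N-1}y^N(1-y)^{N-1}\le\sin^{2N}\omega$. On the same interval, $\sin^2(\omega/2)\le\frac12\sin^2\omega$. It follows that $1-|\hat\varphi(\xi)|^2\le2\sin^{2N}(\xi/2)$ for $|\xi|\le\pi$.

Put $\tau^2=2\cos^{2(N-K)}(\varepsilon/2)$. Then
$$1-|\hat\varphi(\omega)|^2\le\tau^2|\omega|^{2K}\quad\text{for }|\omega|\le\pi-\varepsilon, \tag{11}$$
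$$\sum_{l:\,|\omega+2\pi l|>\pi+\varepsilon}|\hat\varphi(\omega+2\pi l)|^2\le\tau^2|\omega|^{2K}\quad\text{for }|\omega|\le\pi. \tag{12}$$
Indeed, (11) is immediate and implies (12) for $|\omega|\le\pi-\varepsilon$. For $\pi-\varepsilon\le\omega\le\pi$, the quantity $|\hat\varphi(\omega)|^2+|\hat\varphi(\omega-2\pi)|^2$ is a convex combination of $|\hat\varphi(\omega/2)|^2$ and $|\hat\varphi(\omega/2-\pi)|^2$. Both arguments have modulus at most $\pi-\varepsilon$, so it is at least $1-2\cos^{2N}(\varepsilon/2)$. This proves (12), since $\omega\ge1$. Negative $\omega$ are treated symmetrically.

*Step 2: a near-isometry.* Define
$$S_0=T_\varphi^*D^{-1}T_\varphi,\qquad R=(I-T_\varphi T_\varphi^*)D^{-1}T_\varphi.$$
Then $S_0^*S_0+R^*R=I$, and the support condition of Lemma 5.1 holds with $L=\lceil4aN\rceil$.

Split $D^{-1}T_\varphi c=f_1+f_2$, where
$$\hat f_1(\nu)=\sqrt a\,\hat c(a\nu)\hat\varphi(a\nu)\mathbb 1_{|a\nu|\le\pi+\varepsilon}.$$
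By (12), $\|f_2\|\le\tau|c|_K$. The spectrum of $f_1$ lies in $[-\pi+\varepsilon,\pi-\varepsilon]$, so $d=T_\varphi^*f_1$ satisfies $\hat d=\hat f_1\overline{\hat\varphi}$ on $[-\pi,\pi]$. On this spectrum, $|\nu|\le\operatorname{dist}(a\nu,2\pi\mathbb Z)$. Hence (11) gives
$$\|(I-T_\varphi T_\varphi^*)f_1\|^2=\frac1{2\pi}\int|\hat f_1|^2(1-|\hat\varphi|^2)\le\tau^2|c|_K^2.$$
Altogether,
$$\|Rc\|\le2\tau|c|_K,\qquad\|S_0c-d\|\le\tau|c|_K.$$

*Step 3: verification of (H1) and (H2).* Given $\delta_0\in(0,1)$, choose $N=O(K)$ such that $6\tau(2\pi)^K\le\delta_0(\kappa/a)^K$. Then $\|R\|\le2\tau\pi^K\le1/2$. Lemma 5.1 provides a subdivision $S$ of width $O(K)$ with $\|Sc-d\|\le5\tau|c|_K$.

Let $w\le2\pi$ be the weight (7) with $Z=\emptyset$ and $\Lambda=1$. Applying Lemma 3.5 to $d$, we obtain
$$\|Sc\|_{w^K}\le\big(a^{-K}+5\tau(2\pi)^K\big)\|c\|_{w^K}\le(1+\kappa^K)a^{-K}\|c\|_{w^K}.$$
By (8), this implies (H2). Moreover,
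$$\|DT_\varphi Sc-T_\varphi c\|=\|T_\varphi(S-S_0)c-Rc\|\le6\tau|c|_K\le\delta_0|c|_1,$$
which is (H1). For $\delta_0$ small in terms of $a$ and $\delta$, Proposition 3.4 finishes the proof. ∎

**Remark 5.2.** The wavelets have the intended frequency resolution. Take $\delta_0\le\delta$. In both constructions, a unit vector with spectrum in $[-\pi+\varepsilon,\pi-\varepsilon]$ has distance at most $\delta$ from $\operatorname{ran}T_\varphi$. Also, the part of a unit vector in $\operatorname{ran}T_\varphi$ with frequencies $|\xi|>\pi+\varepsilon$ has norm at most $\delta$. These facts are trivial in Section 4, and follow from (11) and (12) in Section 5.

Now $\psi_k$ lies in $D\operatorname{ran}\Phi$ and is orthogonal to $\operatorname{ran}\Phi$. By Theorem 3.2(iv), the part of $\psi_k$ outside the band $\pi-\varepsilon\le|\xi|\le a(\pi+\varepsilon)$ has norm at most $4\delta$. Both $\varepsilon$ and $\delta$ can be chosen arbitrarily small, at the expense of the constant $C$.

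## 6. Conclusion and Outlook

We have shown that orthonormality, finite filters and smoothness proportional to the filter length can be combined for every dilation factor $a>1$. For non-integer rational $a$, this is achieved within the standard two-channel rational filter bank, with arbitrarily small shift error.

Our constants are far from optimal, and the filters are not of minimal length. It remains open to determine the best ratio of smoothness to length for a given $a$. It would also be interesting to know whether, for irrational $a$, the time-varying filters can be chosen of the form $S(n,k)=h(n-ak)$ with a single continuous, compactly supported function $h$.
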